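\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\dd}{\mathrm d}
\newcommand{\bd}{\mathbf d}
\newcommand{\bE}{\mathbf E}
\newcommand{\bg}{\mathbf g}
\newcommand{\se}{\mathsf e}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\tP}{\tilde\Psi}
\newcommand{\Lip}{\mathrm{Lip}}

\title{Convergence and limit law of weakly self-interacting velocity jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider velocity jump processes that interact with their normalized occupation measure through a smooth symmetric potential. We prove that this measure converges almost surely, with no assumption on the equilibria. The law of its limit has the same null sets as the law of the limit of a deterministic flow started from a Gaussian random point. Both results cover the bouncy particle sampler. The limit is never linearly unstable, but it may fail to be a local minimizer of the free energy.
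\textbf{MSC-class:} 60F15, 60J76, 62L20
\end{abstract}

\section{Introduction}

A velocity jump process moves along geodesics and changes its velocity at random times. Such processes describe the run-and-tumble motion of bacteria. They are also used as samplers, a standard example being the bouncy particle sampler \cite{PW,BVD}. Monmarch\'e \cite{M} let the jump mechanism depend on the normalized occupation measure $\mu_t$ of the position, as Bena\"im, Ledoux and Raimond \cite{BLR} had done for diffusions. For a symmetric interaction he recovered the picture of Bena\"im and Raimond \cite{BR}: $\mu_t$ approaches the set of critical points of a free energy, and among the non-degenerate ones it can only select local minimizers.

This leaves three questions. Does $\mu_t$ converge when the critical points are not isolated? Which degenerate critical points can be limits? And what happens for the bouncy particle sampler, for which even the description of the limit set is left open in \cite[Section 2.4]{M}? We answer all three.

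\subsection{The self-interacting process}

Let $\M$ be a compact connected smooth Riemannian manifold of dimension $d$ without boundary, with normalized volume $\dd x$. Let $\EE$ be the set of $z=(x,y)\in T\M$ whose speed $|y|$ lies in a given closed interval. To each $\nu\in\mathcal P(\M)$ is associated a generator
\[L^\nu f=Df+\lambda^\nu(H^\nu f-f),\]
where $D$ generates the geodesic flow, $\lambda^\nu$ is a jump rate and $H^\nu$ is a Markov kernel that only changes the velocity. The self-interacting velocity jump process (SIVJP) $Z=(X,Y)$ starts at a time $r>0$ from an arbitrary state $(Z_r,\mu_r)$. It follows the geodesic flow and jumps at rate $\lambda^{\mu_t}$ according to $H^{\mu_t}$, where
\[\mu_t=\frac1t\Big(r\mu_r+\int_r^t\delta_{X_s}\dd s\Big).\]
This is the process of \cite{M}, with time shifted by $r$. We write $(\mathcal F_t)$ for its filtration and $\E_t=\E(\cdot\,|\mathcal F_t)$.

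\subsection{Main results}

\begin{hyp}\label{h1}
There are $\lambda_{\min},\lambda_{\max},c>0$ and a probability $p$ on $(0,\infty)$ such that, for all $\nu$ and all $f\geq0$,
\[\lambda_{\min}\leq\lambda^\nu\leq\lambda_{\max},\qquad H^\nu f(x,y)\geq c\int f(x,u\theta)\,p(\dd u)\dd\theta,\]
where $\dd\theta$ is the uniform law on the unit sphere of $T_x\M$.
\end{hyp}

Then $L^\nu$ has a unique invariant law $\Pi(\nu)$, whose position marginal is denoted by $\pi(\nu)$. For a continuous function $h$, let $G(h)$ be the probability with density proportional to $e^{-h}$.

\begin{hyp}\label{h2}
There is a smooth symmetric $W:\M^2\to\R$ such that $\pi(\nu)=G(V_\nu)$, where $V_\nu(x)=\int W(x,u)\nu(\dd u)$.
\end{hyp}

\begin{hyp}\label{h3}
One of the following holds.
\begin{itemize}
\item[(L)] For all $\nu,\nu'$ and all $f$ with $\|f\|_\infty\leq1$,
\[\|\lambda^\nu-\lambda^{\nu'}\|_\infty+\|H^\nu f-H^{\nu'}f\|_\infty\leq C\,d_{TV}(\nu,\nu').\]
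\item[(B)] The process is the bouncy particle sampler on $\T^d=\R^d/\mathbb Z^d$, with bounded speeds:
\begin{gather*}
L^\nu f=y\cdot\nabla_xf+B^\nu f+\bar\lambda(qf-f),\\
B^\nu f(x,y)=(y\cdot\nabla V_\nu(x))_+\big(f(x,Ry)-f(x,y)\big).
\end{gather*}
Here $R$ is the reflection across $\nabla V_\nu(x)^\perp$, $\bar\lambda>0$ is arbitrary, and $qf(x)=\int f(x,v)q(\dd v)$ for a compactly supported, rotation invariant probability $q$ with $q(\{0\})=0$.
\end{itemize}
\end{hyp}

Case (L) is the setting of \cite{M}. In case (B), Assumptions \ref{h1} and \ref{h2} hold automatically, with $\Pi(\nu)=\pi(\nu)\otimes q$. The three assumptions are in force throughout the paper.

Let $\Psi$ be the flow of the vector field $F(\nu)=\pi(\nu)-\nu$. Its equilibria form the compact set $Fix(\pi)$, and they are the critical points of the free energy
\[J(g)=\frac12\iint W(x,u)g(x)g(u)\dd x\dd u+\int g\ln g\,\dd x\]
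among positive continuous probability densities \cite[Proposition 2.9]{BR}.

In case (L), Theorems 1--3 of \cite{M} state the following. The limit set of $(\mu_t)$ is a connected subset of $Fix(\pi)$. A non-degenerate local minimizer of $J$ is the limit with positive probability. A non-degenerate saddle is almost surely not the limit, provided $W$ is a difference of Mercer kernels. (Symmetry is not among the hypotheses of \cite[Theorem 1]{M}, but its proof uses it. Without it, $\Psi$ can have periodic orbits \cite[Section 4]{BLR}.)

Below, $\|\cdot\|$ is the norm of a Sobolev space $H^{-j}(\M)$ with $j$ large. It metrizes weak convergence in $\mathcal P(\M)$.

\begin{thm}\label{T1}
There exist a constant $\gamma>0$ and a random variable $\mu_\infty\in Fix(\pi)$ such that, almost surely,
\[\|\mu_t-\mu_\infty\|=O\big((\ln t)^{-\gamma}\big).\]
Moreover, $\Psi_\infty(\nu)=\lim_{s\to\infty}\Psi_s(\nu)$ exists for every $\nu\in\mathcal P(\M)$.
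\end{thm}

Let $\bg$ be any centered Gaussian random variable in $\mathcal C^0(\M)$ whose law has full support.

\begin{thm}\label{T2}
The laws of $\mu_\infty$ and $\Psi_\infty(G(\bg))$ are equivalent. That is, for every Borel set $\mathcal A\subset Fix(\pi)$,
\[\PP(\mu_\infty\in\mathcal A)>0\quad\Longleftrightarrow\quad\PP\big(\Psi_\infty(G(\bg))\in\mathcal A\big)>0.\]
\end{thm}

Thus a set of equilibria is reached with positive probability exactly when its basin of attraction for $\Psi$ is not negligible. In particular, the null sets of $\mu_\infty$ depend only on $W$.

\begin{cor}\label{C}
Almost surely, the Hessian of $J$ at $\mu_\infty$ is non-negative. Every local minimizer of $J$ belongs to the support of the law of $\mu_\infty$. Every strict local minimizer, degenerate or not, is an atom of this law.
\end{cor}

\noindent\textbf{Remarks.}
\begin{itemize}
\item Theorem \ref{T2} and Corollary \ref{C} contain Theorems 2 and 3 of \cite{M}, and need neither non-degeneracy nor the Mercer condition.
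\item If $W$ is invariant under an isometry, then the law of $\mu_\infty$ is quasi-invariant under it. For instance, the random direction selected in \cite[Theorem 4, 1(ii)]{M} has an almost everywhere positive density.
\item Theorem \ref{T1} rests on a \L ojasiewicz--Simon inequality \cite{Loj,Simon}. Such inequalities were used for finite-dimensional stochastic approximations in \cite{Tadic,Ben,DK}, and for the McKean--Vlasov equation with analytic potentials in \cite{CJS}. Here $W$ need not be analytic, because $J$ is always an analytic function of the density.
\item Avoidance of linearly unstable equilibria is a classical topic, see \cite{Pem90,BD,RT}. These results need a remainder that is smaller than the noise, and in case (B) proving such a bound is the main difficulty. We know of no earlier description of all the null sets of the limit.
\end{itemize}

\subsection{A degenerate toy model}

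When all critical points are non-degenerate, the limit is a local minimizer of $J$. One might hope that this is always so, and that the convergence is polynomial. Both statements are false.

\begin{prop}\label{toy}
On $\T^1$, let $\phi(x)=\cos2\pi x+\cos4\pi x$ and $W(x,u)=-\phi(x)\phi(u)$. With positive probability $\mu_\infty$ is the Lebesgue measure, which is not a local minimizer of $J$. Almost surely on this event, $\mu_t\phi\sim-8/(3\ln t)$.
\end{prop}

The mechanism is that of the touchpoints of Pemantle \cite{Pem91} for urns.

\subsection{Organization of the paper}

Section \ref{S2} gathers estimates on the Markov dynamics and an averaging lemma. Theorem \ref{T1} is proved in Section \ref{S3}. Section \ref{S4} shows that the fluctuations around the flow are nearly Gaussian. Theorem \ref{T2} and Corollary \ref{C} are proved in Section \ref{S5}, and Proposition \ref{toy} in Section \ref{S6}.

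\section{Preliminary results}\label{S2}

The letters $C,c,\alpha$ denote positive deterministic constants, which may change from line to line. All estimates are meant for large times. We write $\|f\|_\Lip=\|f\|_\infty+\Lip(f)$.

Let $(e_i)$ be an orthonormal basis of eigenfunctions of the Laplacian, with eigenvalues $-l_i$. The norm of $\HH=H^{-j}(\M)$ is given by $\|\nu\|^2=\sum(1+l_i)^{-j}(\nu e_i)^2$, and $j$ is so large that
\begin{equation}\label{sum}
\sum_i(1+l_i)^{-j}\|e_i\|_\Lip^2<\infty.
\end{equation}
Let $\HH_0$ and $\HH_1$ be the sets of elements of $\HH$ of mass $0$ and $1$. A linear form of norm one on $\HH_0$ is represented by a function with $\|f\|_\Lip\leq C$. The formula $\pi(\nu)=G(V_\nu)$ extends $F$ to a smooth vector field on $\HH_1$ with bounded derivatives.

To treat both cases together, we set
\begin{align*}
\text{(L):}\quad&\bd(z,z')=1_{z\neq z'},&&\bd(\nu,\nu')=d_{TV}(\nu,\nu'),\\
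\text{(B):}\quad&\bd(z,z')=|z-z'|,&&\bd(\nu,\nu')=\|V_\nu-V_{\nu'}\|_{\mathcal C^1}.
\end{align*}
In case (B), $\nu$ may range over any fixed ball of $\HH_1$. In both cases $\bd(\mu_s,\mu_t)\leq C|s-t|/t$ for $s\geq t$. We call a function \emph{H\"older} if it is bounded and H\"older continuous for $\bd$, uniformly in all other parameters.

\subsection{Equilibrium}

Call \emph{free process} the process whose only jumps are the refreshments of Assumption \ref{h1}, at rate $c\lambda_{\min}$. During a time $T$, the SIVJP coincides with a free process on an event of probability $e^{-\lambda_{\max}T}$ independent of the latter. So does the Markov process with generator $L^\nu$. We use two standard consequences \cite[Sections 3.1 and 4.2]{M}.

The first is a Doeblin condition. There are $t_0,\kappa_0>0$ such that, from any state, the law of $Z$ after a time $t_0$ dominates $\kappa_0m_0$, where $m_0$ is the law of a uniform position with a refreshed velocity. (Two short flights, out and back, spread the position over a neighbourhood of its starting point, and one iterates.) With $P^\nu_s$ the semigroup of $L^\nu$ and $K^\nu f=f-\Pi(\nu)f$, this gives
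\begin{equation}\label{erg}
\|P^\nu_sK^\nu f\|_\infty\leq Ce^{-cs}\|f\|_\infty,\qquad\Pi(\nu)\geq\kappa_0m_0.
\end{equation}
Hence $Q^\nu f=-\int_0^\infty P_s^\nu K^\nu f\,\dd s$ is bounded and solves $L^\nu Q^\nu f=K^\nu f$, in the sense of the extended generator. In particular $DQ^\nu f$ is bounded.

The second is \emph{controllability}. Let $c_*>0$ be in the support of $p$. A path with speed at most $c_*$ is a uniform limit of broken geodesics with speed $c_*$. So if it starts at the current position, $X$ follows it within any given precision, on a finite time interval, with positive probability.

The bracket of the martingale associated with a function $g$ has density $\Gamma^\nu g(z)=\lambda^\nu(z)\int(g(z')-g(z))^2H^\nu(z,\dd z')$. For a function $f$ of the position, set
\[\sigma^2(\nu,f)=\Pi(\nu)\Gamma^\nu Q^\nu f.\]
This is a quadratic form in $f$, bounded by $C\|f\|_\infty^2$.

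\begin{lem}\label{var}
For every $b>0$ there is $c>0$ such that $\sigma^2(\nu,f)\geq c$ for all $\nu$ and all $f$ with $\|f\|_\Lip\leq1$ and $\max f-\min f\geq b$.
\end{lem}
\begin{proof}
For the stationary process with generator $L^\nu$, $\int_0^TK^\nu f(X_s)\dd s$ differs by at most $C$ from a centered variable of variance $T\sigma^2(\nu,f)$. Cover $\M$ by finitely many balls of radius $b/16$. On the double of one of them, $K^\nu f$ has constant sign and modulus at least $b/4$. Fix $T$ with $bT/4\geq C+1$. By \eqref{erg} and controllability of the free process, $X$ stays in this doubled ball during $[0,T]$ with a probability that is bounded below, uniformly in $\nu$ and $f$.
\end{proof}

\subsection{Dependency on $\nu$}

\begin{lem}\label{stab}
Two velocity jump processes driven by adapted parameters $\nu_u,\nu_u'$ with $\bd(\nu_u,\nu'_u)\leq\varepsilon$ can be coupled so that
\[\E\,\bd(Z_s,Z_s')\leq Ce^{Cs}\big(\bd(Z_0,Z_0')+\varepsilon\big).\]
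\end{lem}
\begin{proof}
In case (L), couple the jumps maximally as long as the processes agree. They then separate at rate at most $C\varepsilon$.

In case (B), let $y,y',v,v'$ be bounded vectors, $\lambda=(y\cdot v)_+$, $\lambda'=(y'\cdot v')_+$, and let $R,R'$ be the reflections across $v^\perp$ and $v'^\perp$. Since $\|R-R'\|\leq C|v-v'|/|v|$ and $\lambda\leq C|v|$,
\begin{equation}\label{refl}
|\lambda-\lambda'|+(\lambda\wedge\lambda')|Ry-R'y'|\leq C(|y-y'|+|v-v'|).
\end{equation}
Use the same refreshments for both processes, and obtain their bounces by thinning the same Poisson process of proposals with the same uniform marks. For this \emph{synchronous} coupling, \eqref{refl} gives
\begin{equation}\label{sync}
\partial_s\E\,\bd(Z_s,Z'_s)\leq C\,\E\big[\bd(Z_s,Z'_s)+\bd(\nu_s,\nu'_s)\big].
\end{equation}
Gronwall's lemma concludes.
\end{proof}

\begin{lem}\label{reg}
If $f$ is H\"older, then $\Pi(\nu)f$, $Q^\nu f(z)$ and $\Gamma^\nu Q^\nu f(z)$ are H\"older in $(z,\nu)$, and so is $B^\nu f(z)$ in case (B). In case (L), the first three functions and $DQ^\nu f(z)$ are Lipschitz in $\nu$, uniformly in $z$.
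\end{lem}
\begin{proof}
In case (L), the statement for $\Pi$ and $Q$ is \cite[Lemmas 10 and 11]{M}. The rest follows from (L) and the Poisson equation.

In case (B), put $\varepsilon=\bd(z,z')+\bd(\nu,\nu')$ and let $\beta$ be the exponent of $f$. Lemma \ref{stab} gives $|P^\nu_sf(z)-P_s^{\nu'}f(z')|\leq C(e^{Cs}\varepsilon)^\beta$. Use this for $s\leq c\ln(1/\varepsilon)$ with $c$ small, and \eqref{erg} for larger $s$. This proves the statement for $\Pi$ and $Q$. For $B$ and $\Gamma$, apply \eqref{refl}.
\end{proof}

\subsection{Averaging}

\begin{lem}\label{avg}
Let $g(s,z,\nu)$ be an $\mathcal F_t$-measurable function which is H\"older in $(s/t,z,\nu)$. For $t\leq t'\leq et$,
\[\E_t\Big|\int_t^{t'}\big(g(s,Z_s,\mu_s)-\Pi(\mu_s)g(s,\cdot,\mu_s)\big)\dd s\Big|^2\leq Ct^{2-\alpha}.\]
\end{lem}
\begin{proof}
Call $k_s$ the integrand, and let $w=c\ln t$ with $c$ small. On $[s,s+w]$, compare $Z$ with the process with generator $L^{\mu_s}$. Lemmas \ref{stab} and \ref{reg} and \eqref{erg} give $|\E_sk_{s+w}|\leq Ct^{-\alpha}$. Hence $|\E_t(k_sk_{s'})|\leq Ct^{-\alpha}$ whenever $|s-s'|\geq w$, and it remains to integrate.
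\end{proof}

\section{The limiting flow}\label{S3}

\subsection{Asymptotic pseudotrajectory}

Let $\zeta_s=\mu_{e^s}$, and write $\bE_n=\E_{e^n}$. Then
\[\partial_s\zeta_s=F(\zeta_s)+\eta_s,\qquad\eta_s=\delta_{X_{e^s}}-\pi(\zeta_s).\]
Set $I_n(u)=\int_n^{n+u}\eta_s\dd s$ and $\epsilon_n=\sup_{u\leq1}\|\zeta_{n+u}-\Psi_u(\zeta_n)\|$. By Gronwall's lemma, $\epsilon_n\leq C\sup_{u\leq1}\|I_n(u)\|$.

Apply Lemma \ref{avg} with $t=e^n$ to $g=(t/s)e_i(x)$, and sum using \eqref{sum}. This gives $\bE_n\|I_n(u)\|^2\leq Ce^{-\alpha n}$ for $u\leq1$. As $I_n$ is Lipschitz and vanishes at $0$, we have $\sup_{u\leq1}\|I_n(u)\|^3\leq C\int_0^1\|I_n(u)\|^2\dd u$. By the Borel--Cantelli lemma, with a smaller $\alpha$,
\begin{equation}\label{apt}
\bE_n\epsilon_n^2\leq Ce^{-\alpha n},\qquad\text{and almost surely }\epsilon_n\leq e^{-\alpha n}\text{ for large }n.
\end{equation}

\subsection{A \L ojasiewicz inequality}

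Let $\mathcal C$ be the space of continuous functions modulo constants, and let $|h|_2$ be the standard deviation of $h$ under $\dd x$. Along $\Psi$, the potential $h=V_\nu$ solves $\partial_sh=F^V(h)$, where $F^V(h)=V_{G(h)}-h$. Set $\JJ(h)=J(G(h))$. Since $DG(h)k=-(k-G(h)k)\,G(h)$,
\begin{equation}\label{grad}
D\JJ(h)k=-\mathrm{Cov}_{G(h)}\big(F^V(h),k\big).
\end{equation}
On bounded subsets of $\mathcal C$, the variance under $G(h)$ is comparable to $|\cdot|_2^2$, and $F^V$ is Lipschitz for $|\cdot|_2$.

\begin{lem}\label{loj}
There is $\theta\in(0,1/2)$ such that every zero $h_*$ of $F^V$ has a neighbourhood in $\mathcal C$ on which
\[|\JJ(h)-\JJ(h_*)|^{1-\theta}\leq C|F^V(h)|_2.\]
\end{lem}
\begin{proof}
We follow the reduction of Simon \cite{Simon}. The maps $F^V$ and $\JJ$ are analytic on $\mathcal C$. The operator $DF^V(h)+I$ is compact on $\mathcal C$ and on $L^2/\R$, maps $L^2/\R$ into $\mathcal C$, and depends continuously on $h\in\mathcal C$. By the symmetry of $W$, $DF^V(h_*)$ is self-adjoint for $\mathrm{Cov}_{G(h_*)}$. Let $P$ be the orthogonal projection onto its kernel, which is a finite-dimensional subspace of $\mathcal C$, and set
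\[S(h)=F^V(h)+P(h-h_*).\]
By the Fredholm alternative, $DS(h_*)$ is invertible on both spaces. So $S$ has an analytic local inverse in $\mathcal C$, and $|h-h'|_2\leq C|S(h)-S(h')|_2$ for $h,h'$ close to $h_*$ in $\mathcal C$.

Given such an $h$, put $b=P(h-h_*)$ and $h'=S^{-1}(b)$. Then $S(h)-S(h')=F^V(h)$, so $|h-h'|_2\leq C|F^V(h)|_2$. Hence $|F^V|_2\leq C|F^V(h)|_2$ on the segment $[h,h']$. Let $\JJ_0$ be the restriction of $\JJ\circ S^{-1}$ to the range of $P$. By \eqref{grad},
\[|\JJ(h)-\JJ_0(b)|\leq C|F^V(h)|_2^2,\qquad|\nabla\JJ_0(b)|\leq C|F^V(h)|_2.\]
The function $\JJ_0$ is analytic in finitely many variables. By \L ojasiewicz's theorem \cite{Loj}, $|\JJ_0(b)-\JJ_0(0)|^{1-\theta}\leq C|\nabla\JJ_0(b)|$ near $0$, for some $\theta\in(0,1/2)$. This proves the inequality. The zeros of $F^V$ form a compact set, so $\theta$ can be taken the same for all of them.
\end{proof}

\subsection{Convergence}

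\begin{proof}[Proof of Theorem \ref{T1}]
Let $h_n=V_{\zeta_n}$ and $a_n=|F^V(h_n)|_2$. Along the flow, $|F^V|_2$ changes by a bounded factor in unit time. So \eqref{apt} and \eqref{grad} give, for large $n$ and $u\leq1$,
\[|V_{\zeta_{n+u}}-h_n|_2\leq C(a_n+e^{-\alpha n}),\qquad\JJ(h_{n+1})\leq\JJ(h_n)-ca_n^2+Ce^{-\alpha n}.\]
Hence $\JJ(h_n)$ has a limit $\JJ_\infty$, and $a_n\to0$. The sequence $(h_n)$ is relatively compact in $\mathcal C$, and its limit points are zeros of $F^V$ at which $\JJ=\JJ_\infty$. By Lemma \ref{loj}, $|\JJ(h_n)-\JJ_\infty|^{1-\theta}\leq Ca_n$ for large $n$.

Set $b_n=a_n+e^{-\alpha n/2}$ and $u_n=\JJ(h_n)-\JJ_\infty+C'e^{-\alpha n}$, with $C'$ so large that $u_n-u_{n+1}\geq cb_n^2$. Then $u_n$ decreases to $0$, and $u_n^{1-\theta}\leq Cb_n$. Therefore
\[u_n-u_{n+1}\geq cu_n^{2-2\theta},\qquad u_n^\theta-u_{n+1}^\theta\geq\theta u_n^{\theta-1}(u_n-u_{n+1})\geq cb_n.\]
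The first inequality gives $u_n=O(n^{-1/(1-2\theta)})$. The second gives $\sum_{i\geq n}b_i=O(n^{-\gamma})$, with $\gamma=\theta/(1-2\theta)$.

So $h_n$ converges at rate $n^{-\gamma}$ in $L^2/\R$ to a zero $h_\infty$ of $F^V$, and $\mu_\infty=G(h_\infty)$ belongs to $Fix(\pi)$. Integrating $\partial_s\nu=\pi(\nu)-\nu$ and using \eqref{apt} again,
\[\|\zeta_{n+u}-\mu_\infty\|\leq e^{-u}\|\zeta_n-\mu_\infty\|+O(n^{-\gamma}),\qquad u\leq1.\]
This gives the stated rate. The same proof applies to an orbit of $\Psi$, for which $\epsilon_n=0$.
\end{proof}

\section{Fluctuations around the flow}\label{S4}

\subsection{Martingale approximation}

In this subsection and the next, $(f_s)_{s\in[t,et]}$ is an $\mathcal F_t$-measurable family of functions on $\M$ with $\|f_s\|_\Lip\leq1$ and $\|f_s-f_{s'}\|_\infty\leq|s-s'|/t$.

\begin{lem}\label{corr}
There are $\mathcal F_s$-measurable functions $g_s$ on $\EE$, linear in $f$, such that $g_s$ and $Dg_s$ are bounded and
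\begin{enumerate}
\item[(i)] $\|g_s-g_{s'}\|_\infty+\|Dg_s-Dg_{s'}\|_\infty\leq Ct^{-1/2-\alpha}$ for $|s-s'|\leq1$;
\item[(ii)] $\|g_s-Q^{\mu_s}f_s\|_\infty\leq Ct^{-\alpha}$;
\item[(iii)] $\E_t\sup_{t'\leq et}\big|\int_t^{t'}(L^{\mu_s}g_s-K^{\mu_s}f_s)(Z_s)\dd s\big|^2\leq Ct^{1-\alpha}$.
\end{enumerate}
\end{lem}

In case (L), Lemma \ref{reg} shows that $g_s=Q^{\mu_s}f_s$ has these properties. Case (B) is proved in Section \ref{SB}.

\begin{prop}\label{mart}
There is a martingale $M$ on $[t,et]$, linear in $f$, with $M_t=0$, bounded jumps and $\dd\langle M\rangle_s\leq C\dd s$, such that
\begin{align*}
\E_t\sup_{t'\leq et}\Big|\int_t^{t'}K^{\mu_s}f_s(X_s)\dd s-M_{t'}\Big|^2&\leq Ct^{1-\alpha},\\
\sup_{t'\leq et}\E_t\Big|\langle M\rangle_{t'}-\int_t^{t'}\sigma^2(\mu_s,f_s)\dd s\Big|^2&\leq Ct^{2-\alpha}.
\end{align*}
\end{prop}
\begin{proof}
Cut $[t,et]$ into unit intervals, and apply Dynkin's formula to $g_i$ on each interval $[i,i+1]$. Let $-M$ be the sum of the resulting martingales. By (i), the boundary terms and the replacement of $L^{\mu_s}g_i$ by $L^{\mu_s}g_s$ cost $O(t^{1/2-\alpha})$ in total. Then (iii) gives the first bound. By (i) and (ii), the bracket has density $\Gamma^{\mu_s}Q^{\mu_s}f_s(Z_s)+O(t^{-\alpha})$. Lemmas \ref{reg} and \ref{avg} give the second bound.
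\end{proof}

\subsection{The bouncy particle sampler}\label{SB}

In case (B) we only know that $Q^\nu f$ is H\"older in $\nu$, with an exponent that may be small. The resulting error could be larger than the noise $\sqrt t$. We write it as the integral of a function $\se$ which is small and centered in the velocity, and we show that this integral undergoes a square-root cancellation.

Let $N=t^\kappa$, with $\kappa>0$ small. Let $\varphi=(\varphi_1,\dots,\varphi_m)$ be the real orthonormal trigonometric functions with non-zero frequencies of norm at most $N$. Thus $m\leq CN^d$, $|\varphi_i|\leq\sqrt2$ and $\Lip(\varphi)\leq CN\sqrt m$. For $a\in\R^m$ set $\nu_a=(1+a\cdot\varphi)\dd x$, and write $V_a,L^a,B^a,\dots$ for the objects attached to $\nu_a$. The vector $a_s=\mu_s\varphi$ solves $\partial_sa_s=(\varphi(X_s)-a_s)/s$. Since $W$ is smooth, for any fixed $k$ and large $t$,
\begin{equation}\label{trunc}
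\bd(\mu_s,\nu_{a_s})\leq t^{-k}.
\end{equation}
We choose $\kappa$ first and $k$ afterwards.

Let $\beta\in(0,1]$ be a H\"older exponent of $Q^\nu f(z)$ and $B^\nu Q^{\nu'}f(z)$ for Lipschitz $f$. We require $m\leq t^{\beta/32}$. Let $U$ be uniform on $[-\delta,\delta]^m$ with $\delta=t^{-1/2+\beta/16}$, so that $|U|\leq t^{-1/2+\beta/8}$. Averaging over $U$ only, define
\[g_s=\E\,Q^{a_s+U}f_s.\]
Property (ii) is clear. For $|s-s'|\leq1$, the laws of $a_s+U$ and $a_{s'}+U$ are at total variation distance at most $Cm/(t\delta)\leq Ct^{-1/2-\beta/32}$. This gives (i).

Next, put $\tilde\se(s,z,a)=\E(B^a-B^{a+U})Q^{a+U}f_s(z)$. Then
\[L^a\,\E Q^{a+U}f_s=\E K^{a+U}f_s+\tilde\se(s,\cdot,a).\]
As $U$ is symmetric, $\E K^{a+U}f_s=K^af_s+O(\E|U|^2)$. The invariance of $q$ under reflections gives, for every $g$,
\begin{equation}\label{qB}
\int B^\nu g(x,y)\,q(\dd y)=-\int y\cdot\nabla V_\nu(x)\,g(x,y)\,q(\dd y).
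\end{equation}
The function $V_{a+U}-V_a$ is linear in $U$ and hence centered, so
\[q\tilde\se=\E\int y\cdot\nabla(V_{a+U}-V_a)\,\big(Q^{a+U}f_s-Q^af_s\big)\,q(\dd y)=O\big(\E|U|^{1+\beta}\big).\]
Let $\se=\tilde\se-q\tilde\se$. It is $\beta$-H\"older in $(z,a)$, it satisfies $q\se=0$, and it is bounded by $\bar\se=Ct^{-3\beta/8}$. With \eqref{trunc} and $k$ large, we obtain
\begin{equation}\label{red}
(L^{\mu_s}g_s-K^{\mu_s}f_s)(Z_s)=\se(s,Z_s,a_s)+O(t^{-1/2-\beta/4}).
\end{equation}

We estimate the integral of $\se$ along an auxiliary process whose initial law has a density. Let $T$ be the first refreshment time after $t$, so that $\E_t(T-t)^2\leq C$. We condition on $T\leq et$ and on the past before $T$. Then $Y_T$ has law $q$. Let $(Z',a')$ be the process in which $Z'$ evolves according to $L^{a'_s}$ and $\partial_sa'_s=(\varphi(X'_s)-a'_s)/s$. It starts from $Y'_T=Y_T$, and from $(X'_T,a'_T)$ equal to $(X_T,a_T)$ plus an independent uniform variable on $[-t^{-k},t^{-k}]^{d+m}$. By convexity, $a'_s$ stays in $[-2,2]^m$ and $\nu_{a'_s}$ stays in a fixed ball of $\HH$.

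\begin{lem}\label{FK}
For $T\leq t'\leq et$,
\[\PP\Big(\Big|\int_T^{t'}\se(s,Z'_s,a'_s)\dd s\Big|>\bar\se\,\sqrt t\,m\ln^2t\Big)\leq t^{-3}.\]
\end{lem}
\begin{proof}
This is a Feynman--Kac estimate of the type used in \cite[Appendix 1]{KL}. Multiply $V_a$ by a smooth cut-off function of $\|\nu_a\|^2$, and set $\se=0$ outside the ball above. The process is unchanged, and all rates are now bounded on $\EE\times\R^m$. The generator at time $s$ is
\[\mathcal L_s=L^a+s^{-1}(\varphi(x)-a)\cdot\nabla_a.\]
We work in $L^2(\mathfrak m)$, where $\mathfrak m=e^{-V_a(x)}\dd x\,q(\dd y)\,\dd a$.

For a function $u$, integration by parts shows that the transport terms contribute to $2\langle\mathcal L_su,u\rangle$ the quantity
\[\int u^2\Big(y\cdot\nabla_xV_a+\frac{(\varphi(x)-a)\cdot\nabla_aV_a+m}s\Big)\dd\mathfrak m.\]
Here $(\varphi(x)-a)\cdot\nabla_aV_a$ is bounded, because $\nu_{\varphi(x)}$ is bounded in $\HH$. Since $2uB^au\leq B^a(u^2)$, \eqref{qB} shows that the bounces contribute at most $-\int u^2\,y\cdot\nabla_xV_a\,\dd\mathfrak m$. The refreshments contribute $-2\bar\lambda\|u-qu\|_2^2$. Finally, $q\se=0$ gives
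\[|\langle\se u,u\rangle|=\Big|\int\se\,\big(u^2-(qu)^2\big)\dd\mathfrak m\Big|\leq2\bar\se\,\|u-qu\|_2\|u\|_2.\]
For $\vartheta=\pm1/(\bar\se\sqrt t)$ we conclude that
\[\langle(\mathcal L_s+\vartheta\se)u,u\rangle\leq\frac{Cm}t\|u\|_2^2.\]
The operator $\mathcal L_s+\vartheta\se$ is a bounded perturbation of the transport along a smooth flow. So this bound can be integrated in time: the Feynman--Kac operator from $T$ to $t'$ has norm at most $e^{Cm}$ on $L^2(\mathfrak m)$.

Apply it to the indicator of $\{a\in[-2,2]^m\}$, whose norm is at most $C2^m$. The initial law has density at most $Ct^{k(d+m)}$ with respect to $\mathfrak m$. By the Cauchy--Schwarz inequality, $\E\exp(\vartheta\int_T^{t'}\se\,\dd s)\leq\exp(Ckm\ln t)$. Markov's inequality concludes.
\end{proof}

Under the synchronous coupling, the bounces may amplify the distance between the two processes. We correct this distance by slightly moving some refreshment times, in the spirit of asymptotic coupling \cite{HMS}.

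\begin{lem}\label{coup}
If $\kappa$ is small enough, and then $k$ large enough, the two processes can be coupled so that
\[\E\int_T^{et}\big(|Z_s-Z'_s|+|a_s-a'_s|\big)\dd s\leq t^{-10/\beta}.\]
\end{lem}
\begin{proof}
Each process is built from a noise, made of the marked proposals and the refreshments. We cut time into steps of constant length. On each step, the noise of $Z'$ is the image of the noise of $Z$ under a measure-preserving map, which depends on the state at the beginning of the step. This defines a coupling.

Let $\mathsf D=|Z-Z'|$ and $\Delta=s(a_s-a'_s)$ at the beginning $s$ of a step, and let $\mathsf D_+,\Delta_+$ be their values at its end. Note that $\Delta_+-\Delta$ is the integral of $\varphi(X)-\varphi(X')$ over the step. Put $\varrho=\mathsf D+|\Delta|/t+t^{-k}$. For identical noises, \eqref{sync}, \eqref{trunc} and Gronwall's lemma give $\E|Z-Z'|\leq C\varrho$ throughout the step. Hence
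\begin{equation}\label{step}
\E\,\mathsf D_+\leq C\varrho,\qquad\E|\Delta_+-\Delta|\leq N^C\varrho.
\end{equation}
No constant in this proof depends on $\kappa$ or $k$.

\emph{Blocks.} Fix $c_0>0$ such that, with positive probability, the convex hull of $d+1$ independent velocities with law $q$ contains the ball $B(0,c_0)$. A \emph{block} is a sequence of $d+1$ flights whose velocities $y_0,\dots,y_d$ have this property. If the flights have durations $u_i$, the block has duration $\tau=\sum u_i$ and displacement $w=\sum u_iy_i$. The linear map $(u_i)\mapsto(\tau,w)$ and its inverse are bounded, and the image of $\R_+^{d+1}$ contains the cone $\{|w|\leq c_0\tau\}$.

Let $S=\sqrt d/c_0$ and $l=c_1/(Nm)$, with $c_1$ a small constant. A block is \emph{long} if $(\tau,w)\in[S,S+1]\times[0,1)^d$, and \emph{short} if $\tau\in[l,2l)$ and $|w|\leq c_0l$. Steps have length $S+4$. We define two disjoint events, on both of which no bounce is proposed during the step.
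\begin{itemize}
\item On $G_1$, the refreshments cut the step into an initial flight of duration at most $1$, a long block and a final flight.
\item On $G_2$, they cut it into an initial flight of duration at most $1$, a short block, a long block, a short block and a final flight.
\end{itemize}
Given either event and the velocities, the initial duration and the coordinates $(\tau,w)$ of the blocks are independent and uniform. Moreover $\PP(G_1)=p_1>0$ is a constant, and $\PP(G_2)\geq cl^{2d+2}\geq N^{-C}$. Outside $G_1\cup G_2$ we take identical noises.

\emph{On $G_1$,} add to the displacement $w$ the difference $X-X'$ at the beginning of the block, modulo $\mathbb Z^d$. Call it a \emph{failure} if the reduction modulo $\mathbb Z^d$ is needed. This has probability at most $C\mathsf D$. Otherwise $\mathsf D_+=0$ and $|\Delta_+-\Delta|\leq N^C\mathsf D$.

\emph{On $G_2$,} number the blocks $1,2,3$. Let $x_1$ and $x_3=x_1+w_1+w_2$ be the positions of $X$ at the beginning of the short blocks, and set
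\[\xi=\varphi(x_1)-\varphi(x_3),\qquad\varsigma=\frac{\Delta\cdot\xi}{8m}.\]
Replace $(\tau_1,\tau_3)$ by $(\tau_1+\varsigma,\tau_3-\varsigma)$, modulo $l$ in $[l,2l)$. This preserves the law of the noise, because $\varsigma$ does not depend on $(\tau_1,\tau_3)$. Again it is a failure if a reduction is needed, and this has probability at most $N^C|\Delta|$.

Without failure, the long block is only shifted in time, and $\mathsf D_+\leq C\mathsf D$. At fixed $w$, the derivatives $\partial u_i/\partial\tau$ are the barycentric coordinates of $0$. So the integral of $\varphi$ along a short block starting at $x$ has $\tau$-derivative $\varphi(x)+O(lN\sqrt m)$. As $|\xi|^2\leq8m$, we get for $c_1$ small
\[|\Delta_+|\leq|\Delta-\varsigma\xi|+\frac{|\Delta|}{32m}+N^C\mathsf D,\qquad|\Delta-\varsigma\xi|^2\leq|\Delta|^2-\frac{(\Delta\cdot\xi)^2}{8m}.\]
Given $x_1$, the point $x_3$ is uniform on $\T^d$. By orthonormality, $\E((\Delta\cdot\xi)^2|G_2)\geq|\Delta|^2$. Thus
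\begin{equation}\label{gain}
\E\Big(|\Delta-\varsigma\xi|+\frac{|\Delta|}{32m}\,\Big|\,G_2\Big)\leq\Big(1-\frac1{32m}\Big)|\Delta|.
\end{equation}

\emph{A Lyapunov function.} Outside failures, \eqref{step} thus still holds for $\mathsf D_+$, and for $\Delta_+-\Delta$ on the complement of $G_2$. Fix $\theta\in(0,1/2]$ so small that $(1-p_1)^{1-\theta}C^\theta\leq1-p_1/2$, with $C$ the constant in this bound on $\mathsf D_+$. Suppose that $\mathsf D,|\Delta|\leq t^{-2}$. The probability of a failure is then at most $\mathsf f=N^C(\mathsf D^\theta+|\Delta|^\theta)/t$. Since $\mathsf D_+=0$ on $G_1$ outside failures, H\"older's inequality gives the first bound below. The second follows from \eqref{gain} and Jensen's inequality:
\[\E\,\mathsf D_+^\theta\leq(1-p_1/2)\varrho^\theta+C\mathsf f,\qquad\E|\Delta_+|^\theta\leq(1-N^{-C})|\Delta|^\theta+N^C(\varrho^\theta+\mathsf f).\]
Set $\Lambda=|\Delta|^\theta+t^{\theta/2}\mathsf D^\theta$, and use $\varrho^\theta\leq\mathsf D^\theta+t^{-\theta}|\Delta|^\theta+t^{-k\theta}$. If $\kappa$ is small compared with $\theta$, we find
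\[\E\,\Lambda_+\leq\Lambda+t^{1-k\theta}.\]
Initially $\Lambda\leq Ct^{2-k\theta}$, and there are $O(t)$ steps. By optional stopping, $\Lambda$ reaches $t^{-k\theta/2}$ with probability at most $Ct^{2-k\theta/2}$. Until then $\mathsf D,|\Delta|\leq t^{-k/2}$, and each step contributes at most $N^C(\mathsf D+|\Delta|+t^{-k})$ to the expectation in the statement. Indeed, on $G_1\cup G_2$ and without failure, the refreshment times move by $O(\mathsf D+|\Delta|)$. It remains to take $k$ large.
\end{proof}

\begin{proof}[End of the proof of Lemma \ref{corr}]
We have $\bar\se\sqrt t\,m\ln^2t\leq t^{1/2-\beta/4}$. Lemma \ref{FK} and a union bound over integer $t'$ therefore give
\[\E\sup_{t'}\Big|\int_T^{t'}\se(s,Z'_s,a'_s)\dd s\Big|^2\leq Ct^{1-\beta/2}.\]
By Lemma \ref{coup} and the H\"older continuity of $\se$, the quantity $\int_T^{et}|\se(s,Z_s,a_s)-\se(s,Z'_s,a'_s)|\dd s$ has expectation at most $Ct^{-9}$. It is also bounded by $Ct$, so its second moment is bounded. Together with \eqref{red}, this proves (iii).
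\end{proof}

\subsection{Gaussian approximation}

\begin{lem}\label{conc}
For $u\geq0$ and $\mathcal F_{e^n}$-measurable $f$ with $\|f\|_\Lip\leq1$,
\[\bE_n\big|\sigma^2(\zeta_{n+u},f)-\bE_n\sigma^2(\zeta_{n+u},f)\big|^2\leq Ce^{Cu-\alpha n}.\]
\end{lem}
\begin{proof}
In case (B), $\sigma^2(\cdot,f)$ is H\"older for $\|\cdot\|$. It is enough to note that $\bE_n\|\zeta_{n+u}-\Psi_u(\zeta_n)\|^2\leq Ce^{Cu-\alpha n}$, by \eqref{apt}.

In case (L), $\sigma^2(\cdot,f)$ is Lipschitz for $d_{TV}$. Let $t=e^n$ and $s_i=t+it_0$. Consider two SIVJPs whose occupation measures are within $C/t$ in total variation at one of the times $s_i$. On each later interval $[s_i,s_{i+1}]$, couple their jumps maximally if $Z_{s_i}=Z'_{s_i}$. Otherwise couple their endpoints by the Doeblin condition. Then $p_i=\PP(Z_{s_i}\neq Z'_{s_i})$ and $d_i=\E\,d_{TV}(\mu_{s_i},\mu'_{s_i})$ satisfy
\[p_{i+1}\leq(1-\kappa_0)p_i+Cd_i,\qquad d_{i+1}\leq d_i+C(p_i+d_i)/s_i.\]
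So $d_i+Cp_i/(\kappa_0s_i)$ grows at each step by a factor at most $1+C'/s_i$. Hence $d_i\leq Ce^{Cu}/t$ up to time $te^u$.

It follows that the increments of the martingale $\E_{s_i}\sigma^2(\zeta_{n+u},f)$ are bounded by $Ce^{Cu}/t$. There are at most $Cte^u$ of them, which gives the bound on the variance.
\end{proof}

We shall need to modify $F$ away from an equilibrium while keeping the same noise. Let $\tilde F$ be a smooth vector field on $\HH_1$ with bounded derivatives, with flow $\tP$. Let $\tz$ be an adapted solution of
\begin{equation}\label{mod}
\partial_s\tz_s=\tilde F(\tz_s)+\eta_s.
\end{equation}
Fix $n$, and set $w_u=\tz_{n+u}-\tP_u(\tz_n)$ and $\mathcal U_{u,v}=D\tP_{u-v}(\tP_v(\tz_n))$.

\begin{prop}\label{clt}
Let $u\geq1$ be an integer. Then $\bE_n\sup_{v\leq u}\|w_v\|^2\leq Ce^{Cu-n}$.

Let moreover $\ell$ be an $\mathcal F_{e^n}$-measurable linear map from $\HH_0$ to a fixed Euclidean space, with norm at most $Ce^{Cu}$. Let $\mathcal N$ be the centered Gaussian law whose covariance $\Sigma$ is given by
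\[\mathbf e\cdot\Sigma\mathbf e=\int_0^ue^{-v}\,\bE_n\sigma^2\big(\zeta_{n+v},\,\mathbf e\cdot\ell\,\mathcal U_{u,v}\big)\dd v.\]
If $g$ and its first three derivatives are bounded by $1$, then
\[\big|\bE_ng(e^{n/2}\ell w_u)-\mathcal Ng\big|\leq Ce^{Cu-\alpha n}.\]
\end{prop}
\begin{proof}
Proposition \ref{mart}, Doob's inequality and \eqref{sum} give $\bE_n\sup_{v\leq1}\|I_n(v)\|^2\leq Ce^{-n}$. The first claim follows by Gronwall's lemma. Linearizing \eqref{mod},
\[w_u=\int_0^u\mathcal U_{u,v}\eta_{n+v}\dd v+O\Big(e^{Cu}\sup_{v\leq u}\|w_v\|^2\Big).\]
The coordinates of $\ell\,\mathcal U_{u,v}$ are $\mathcal F_{e^n}$-measurable Lipschitz functions on $\M$, and they are Lipschitz in $v$, with constants at most $Ce^{Cu}$. Apply Proposition \ref{mart} on each interval $[e^{n+i},e^{n+i+1}]$.

Up to an error $Ce^{Cu-\alpha n}$ in $L^1$, we find that $e^{n/2}\ell w_u$ is the terminal value of a martingale indexed by $v\in[0,u]$. Its jumps are at most $Ce^{Cu-n/2}$, and its bracket has density at most $Ce^{Cu}$. By Lemma \ref{conc}, its bracket on any interval equals the corresponding part of $\Sigma$, again up to $Ce^{Cu-\alpha n}$ in $L^1$.

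Cut $[0,u]$ into intervals of length $h\geq e^{-n}$. By the Burkholder--Rosenthal inequality, the increments of the martingale have third moments at most $Ce^{Cu}h^{3/2}$. Replace them one by one by independent Gaussian variables, as in Lindeberg's method. Taylor's formula bounds the total error by $Ce^{Cu}(e^{-\alpha n}/h+h^{1/2})$. Take $h$ of order $e^{-\alpha n/2}$.
\end{proof}

\section{The law of the limit}\label{S5}

Fix $\nu_*\in Fix(\pi)$. We identify $\HH_1$ with $\HH_0$ by placing the origin at $\nu_*$. The operator $A=DF(\nu_*)$ is given by $Aw=-w-(V_w-\nu_*V_w)\nu_*$. Thus $A+I$ is compact and its range consists of smooth densities. On zero-mean densities, $-A$ is self-adjoint in $L^2(\dd x/\nu_*)$, and its quadratic form is the Hessian of $J$ \cite[Proposition 2.9]{BR}.

Therefore $\HH_0=E^u\oplus E^c\oplus E^s$, where $E^u$ and $E^c=\ker A$ are finite-dimensional spaces of smooth densities, and $e^{sA}$ contracts $E^s$ exponentially. The Hessian is non-negative if and only if $E^u=\{0\}$. We pass to an equivalent Hilbert norm for which the sum is orthogonal, with projections $P^u,P^c,P^s$, and such that, for some $\varkappa>0$,
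\[\langle Aw,w\rangle\geq2\varkappa\|w\|^2\ \text{ on }E^u,\qquad\langle Aw,w\rangle\leq-2\varkappa\|w\|^2\ \text{ on }E^s.\]

We also record some facts about $\bg$. The vectors $\E(\ell(\bg)\bg)$, with $\ell$ a continuous linear form, make up a dense subspace of $\mathcal C^0(\M)$. For each finite-dimensional subspace $S$ of it, $\bg$ is the sum of a non-degenerate Gaussian vector in $S$ and an independent variable with full support in a closed complement of $S$. By the inverse function theorem and Fubini's theorem, we get the following.
\begin{itemize}
\item[(G)] Let $\Xi$ be a $\mathcal C^1$ submersion from an open set $O\subset\mathcal C^0(\M)$ to a Euclidean space, and let $B$ be a Borel set. Then $\PP(\bg\in O,\ \Xi(\bg)\in B)>0$ if and only if $B\cap\Xi(O)$ has positive Lebesgue measure.
\end{itemize}
Note finally that the differential of $\Psi_n\circ G$ has dense range in $\HH_0$ at every point.

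\subsection{Non-convergence toward unstable equilibria}

\begin{lem}\label{unst}
If $E^u\neq\{0\}$, there is an open ball $\mathcal O$ centered at $\nu_*$ such that, almost surely, neither $\zeta_n$ nor $\Psi_n(G(\bg))$ stays in $\mathcal O$ for all large $n$.
\end{lem}
\begin{proof}
For $\vartheta\in(0,1]$, let $\mathfrak c(w)=\|P^uw\|-\vartheta\|w-P^uw\|$. Since $D\Psi_1(\nu_*)=e^A$, there is a ball $\mathcal O$, depending on $\vartheta$, such that
\begin{equation}\label{cone}
\nu,\nu'\in\mathcal O,\quad\mathfrak c(\nu-\nu')\geq0\quad\Longrightarrow\quad\mathfrak c\big(\Psi_1(\nu)-\Psi_1(\nu')\big)\geq(1+\varkappa)\,\mathfrak c(\nu-\nu').
\end{equation}

Let $\zeta,\zeta'$ be two continuations of the process that are conditionally independent given $\mathcal F_{e^n}$. Put $\mathfrak c_i=\mathfrak c(\zeta_i-\zeta'_i)$ and $S_i=2\sum_{l\geq i}(\epsilon_l+\epsilon'_l)$. If $\mathfrak c_{n+1}>S_{n+1}$, then by \eqref{cone} the quantity $\mathfrak c_i-S_i$ is multiplied by at least $1+\varkappa$ at each step, as long as both copies are in $\mathcal O$. So one of them leaves $\mathcal O$.

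We apply Proposition \ref{clt} with $\tilde F=F$ and $u=1$. By its first part, there is $C_1$ such that $S_{n+1}<C_1e^{-n/2}$ with probability at least $1/2$, given both copies up to time $n+1$. Now let $\mathbf e\in E^u$ be a unit vector and $\ell=\langle\mathbf e,\cdot\rangle$. For $v$ close to $1$ we have $\ell\,\mathcal U_{1,v}\mathbf e\geq1/2$, so the function representing $\ell\,\mathcal U_{1,v}$ has oscillation bounded below. By Lemma \ref{var}, $c\leq\Sigma\leq C$. Hence there is $p_0>0$ such that, for large $n$,
\[|\ell(\zeta_{n+1}-\zeta'_{n+1})|\geq(C_1+1)e^{-n/2}\]
with conditional probability at least $2p_0$. Choose $\vartheta$ so small that $\vartheta\|\zeta_{n+1}-\zeta'_{n+1}\|>e^{-n/2}$ has conditional probability at most $p_0$.

Then $\mathfrak c_{n+1}>S_{n+1}$ with conditional probability at least $p_0/2$. By independence of the copies,
\[\PP(\zeta_i\in\mathcal O\text{ for all }i>n\,|\,\mathcal F_{e^n})^2\leq1-p_0/2\]
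for all large $n$. L\'evy's zero-one law gives the claim for $\zeta$.

Let $\mathcal S$ be the set of $\nu$ such that $\Psi_i(\nu)\in\mathcal O$ for all $i\geq0$. By \eqref{cone}, $\mathfrak c(\nu-\nu')\leq0$ for $\nu,\nu'\in\mathcal S$. Given $g_0$ and $n$, pick $k$ in the dense subspace above with $\mathfrak c(D(\Psi_n\circ G)(g_0)k)>0$. In a small ball around $g_0$, each line parallel to $k$ meets $(\Psi_n\circ G)^{-1}(\mathcal S)$ at most once. By Fubini's theorem and separability, $\PP(\Psi_n(G(\bg))\in\mathcal S)=0$.
\end{proof}

\subsection{The asymptotic phase}

In this subsection and the next, $E^u=\{0\}$. If also $E^c=\{0\}$, the Lebesgue measure on $E^c$ is the unit mass. Let $\chi$ be a smooth compactly supported function equal to $1$ on $[0,1]$, and set
\[\tilde F(w)=Aw+\mathsf R(w),\qquad\mathsf R(w)=\chi(\|w\|^2/\delta^2)\,\big(F(w)-Aw\big).\]
Thus $\tilde F=F$ on the ball of radius $\delta$. The map $\mathsf R$ is bounded, has bounded derivatives, and has Lipschitz constant $\varepsilon=O(\delta)$. We take $\delta$ small.

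The global center manifold theorem \cite{VI} gives a bounded, $1$-Lipschitz map $\mathfrak h:E^c\to E^s$ of class $\mathcal C^3$, with bounded derivatives and $\mathfrak h(0)=0$, whose graph is invariant under $\tP$. Put $\iota(b)=b+\mathfrak h(b)$, and define a flow $\psi$ on $E^c$ by $\tP_s\circ\iota=\iota\circ\psi_s$. Its vector field $P^c\mathsf R\circ\iota$ is $2\varepsilon$-Lipschitz. We write $w^\perp=w-\iota(P^cw)$, so that $\|w^\perp\|\leq2\|w\|$.

A \emph{strip} is a set $\{\|P^sw\|\leq R\}$. For large $R$, it contains $\mathcal P(\M)$ and is forward invariant both for $\tP$ and for \eqref{mod}.

\begin{lem}\label{phase}
We have $\|\tP_s(w)^\perp\|\leq e^{-\varkappa s}\|w^\perp\|$. There is a $\mathcal C^2$ map $\Theta:\HH_0\to E^c$, with first and second derivatives bounded on strips, such that
\[\Theta\circ\tP_s=\psi_s\circ\Theta,\qquad\|\Theta(w)-P^cw\|\leq\tfrac1{10}\|w^\perp\|.\]
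There is $\delta_0>0$ such that $\|D\Theta(w)b-b\|\leq\|b\|/2$ whenever $b\in E^c$ and $\|w^\perp\|\leq\delta_0$.
\end{lem}
\begin{proof}
Along an orbit $w_s$ of $\tP$, the invariance of the graph gives
\[\partial_sw_s^\perp=Aw_s^\perp+\big(P^s-D\mathfrak h(P^cw_s)P^c\big)\big(\mathsf R(w_s)-\mathsf R(\iota(P^cw_s))\big).\]
The last term has norm at most $2\varepsilon\|w_s^\perp\|$, whence the first claim.

Let $\Theta_s=\psi_{-s}\circ P^c\circ\tP_s$. Then $\|\partial_s\Theta_s(w)\|\leq\varepsilon e^{(2\varepsilon-\varkappa)s}\|w^\perp\|$. So $\Theta_s$ converges on strips, at rate $e^{-\varkappa s/2}$, to a map $\Theta$ which satisfies the two displayed relations.

The variational equations show that the first three derivatives of $\tP_s$ and $\psi_{-s}$, and hence of $\Theta_s$, are $O(e^{C_0\varepsilon s})$, where $C_0$ is an absolute constant. We apply the Landau--Kolmogorov inequality
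\[\|D^if\|_\infty\leq C\big(\|f\|_\infty^{1-i/3}\|D^3f\|_\infty^{i/3}+\|f\|_\infty\big),\qquad i=1,2,\]
to $f=\Theta_{n+1}-\Theta_n$, with norms on the right taken on a larger strip. For small $\varepsilon$, it shows that the first two derivatives converge uniformly on strips.

On the graph, the inequality already proved gives $\|D\Theta\,b-b\|\leq\|b\|/10$. The last claim follows because $D^2\Theta$ is bounded.
\end{proof}

In particular,
\begin{equation}\label{close}
\|w-\iota(\Theta(w))\|\leq2\|w^\perp\|.
\end{equation}

Let $\tz$ solve \eqref{mod} with $\tz_{n_0}=\zeta_{n_0}$, for some integer $n_0$. It coincides with $\zeta$ as long as either stays in the ball of radius $\delta$. Put $\tilde\epsilon_i=\sup_{u\leq1}\|\tz_{i+u}-\tP_u(\tz_i)\|$, so that $\bE_i\tilde\epsilon_i^2\leq Ce^{-i}$ by Proposition \ref{clt}. Since $\psi_{-i}$ is $e^{2\varepsilon i}$-Lipschitz, for $n\geq n_0$ the limit
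\[\xi_n=\lim_{i\to\infty}\psi_{-i}\big(\Theta(\tz_{n+i})\big)\]
exists almost surely. It satisfies $\xi_{n+1}=\psi_1(\xi_n)$ and, for integer $u\geq0$,
\begin{equation}\label{tail}
\big\|\xi_n-\psi_{-u}(\Theta(\tz_{n+u}))\big\|\leq C\sum_{i\geq u}e^{2\varepsilon i}\tilde\epsilon_{n+i}.
\end{equation}
Combining this with \eqref{close} and the contraction of $w^\perp$, we get for $s\geq n$
\begin{equation}\label{shadow}
\big\|\tz_s-\iota(\psi_{s-n}(\xi_n))\big\|\leq2e^{-\varkappa(s-n)}\|\tz_n^\perp\|+C\sum_{i\geq n}e^{-\varkappa(s-i)_++2\varepsilon(i-s)_+}\tilde\epsilon_i.
\end{equation}
Almost surely, the right-hand side tends to zero exponentially fast as $s\to\infty$. The supremum over $s$ of the last sum has conditional expectation at most $Ce^{-n/2}$.

\subsection{Absolute continuity}

The next proof compares a law with Gaussian laws at smaller and smaller scales, an idea due to Fournier and Printems \cite{FP} (see also \cite{BC}).

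\begin{prop}\label{ac}
For large $n\geq n_0$, the conditional law of $\xi_n$ given $\mathcal F_{e^n}$ is absolutely continuous. It is within total variation distance $Ce^{-\alpha n}$ of a Gaussian law $\mathcal N_n$ with mean $\Theta(\tz_n)$ and covariance between $ce^{-n}I$ and $Ce^{-n}I$. The constants do not depend on $n_0$.
\end{prop}
\begin{proof}
Take $u=\lfloor c_2n\rfloor$ with $c_2>0$ small, and $\ell=D(\psi_{-u}\circ\Theta)(\tP_u(\tz_n))$. Since $\psi_{-u}\circ\Theta\circ\tP_u=\Theta$, Taylor's formula, \eqref{tail} and Proposition \ref{clt} give
\[e^{n/2}\,\bE_n\|\xi_n-\Theta(\tz_n)-\ell w_u\|\leq C\big(e^{-u/4}+e^{Cu-n/2}\big).\]
Moreover $\ell\,\mathcal U_{u,v}=D(\psi_{-v}\circ\Theta)(\tP_v(\tz_n))$ has norm at most $Ce^{2\varepsilon v}$. So the covariance $\Sigma$ of Proposition \ref{clt} is bounded.

There is a constant $v_1$ such that $\|\tP_v(\tz_n)^\perp\|\leq\delta_0$ for $v\geq v_1$. For $v\in[v_1,v_1+1]$, the restriction of $\ell\,\mathcal U_{u,v}$ to $E^c$ then has a bounded inverse. As $E^c$ is a finite-dimensional space of zero-mean densities, the function $\mathbf e\cdot\ell\,\mathcal U_{u,v}$ has oscillation at least $c$ for every unit vector $\mathbf e$. By Lemma \ref{var}, $\Sigma\geq cI$.

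Let $\mathcal N_n$ have mean $\Theta(\tz_n)$ and covariance $e^{-n}\Sigma$. Proposition \ref{clt} yields
\begin{equation}\label{weak}
|\bE_ng(\xi_n)-\mathcal N_ng|\leq Ce^{-\alpha n}\qquad\text{if }\|D^ig\|_\infty\leq e^{in/2}\text{ for }0\leq i\leq3.
\end{equation}
Let $\mathcal N_{n,i}$ be the conditional expectation, given $\mathcal F_{e^n}$, of the image of $\mathcal N_{n+i}$ under $\psi_{-i}$. Since $\xi_n=\psi_{-1}(\xi_{n+1})$ and $\psi_{-1}$ has three bounded derivatives, \eqref{weak} also holds with $\mathcal N_{n,1}$ in place of $\mathcal N_n$. Both laws have densities whose gradients have $L^1$ norm at most $Ce^{n/2}$. Mollifying at scale $he^{-n/2}$ with $h=e^{-\alpha n/4}$,
\[d_{TV}(\mathcal N_n,\mathcal N_{n,1})\leq C(h+h^{-3}e^{-\alpha n})\leq Ce^{-\alpha n/4}.\]
Total variation does not increase under images or averages. Hence
\[d_{TV}(\mathcal N_{n,i},\mathcal N_{n,i+1})\leq Ce^{-\alpha(n+i)/4},\]
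and the densities of $\mathcal N_{n,i}$ converge in $L^1$ as $i\to\infty$. On the other hand, $\mathcal N_{n,i}$ converges weakly to the conditional law of $\xi_n$, because $e^{2\varepsilon i}e^{-(n+i)/2}\to0$. Both claims follow.
\end{proof}

\subsection{Equivalence of the two laws}

\begin{proof}[Proof of Theorem \ref{T2}]
We attach an open ball $\mathcal O$ to each $\nu_*\in Fix(\pi)$. If $E^u\neq\{0\}$, it is the ball of Lemma \ref{unst}, and it has probability zero for both laws.

If $E^u=\{0\}$, choose $\rho\leq\min(\delta,\delta_0)/20$ such that $\nu_*+b$ is a positive density for all $b\in E^c$ with $\|b\|\leq2\rho$. Let $\mathcal O$ have radius $\rho/2$, and define
\[B=\Big\{b\in E^c:\ \sup_{s\geq0}\|\psi_s(b)\|\leq\rho\ \text{ and }\ \iota(\psi_s(b))\text{ converges to a point of }\mathcal A\Big\}.\]
Countably many of these balls cover $Fix(\pi)$. So it is enough to prove the following two statements at each $\nu_*$ with $E^u=\{0\}$.

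\emph{If $B$ is Lebesgue null, both laws give probability zero to $\mathcal A\cap\mathcal O$.} Suppose $\mu_\infty\in\mathcal A\cap\mathcal O$. Then $\zeta$ stays in $\mathcal O$ after some integer time $n_0$, and it coincides with the process $\tz$ started at $n_0$. By \eqref{shadow}, $\xi_n\in B$ for all large $n$. This has probability zero by Proposition \ref{ac}.

Similarly, suppose $\Psi_\infty(G(\bg))\in\mathcal A\cap\mathcal O$. By \eqref{close}, for all large $n$ the point $\Psi_n(G(\bg))$ lies in $\mathcal O$ and its image under $\Theta$ lies in $B$. The map $\Theta\circ\Psi_n\circ G$ is a submersion on $(\Psi_n\circ G)^{-1}(\mathcal O)$, so this has probability zero by (G).

\emph{If $B$ has positive measure, both laws give positive probability to $\mathcal A$.} Let $b_0\in B$ be a Lebesgue density point. Consider any continuous map $b\mapsto m_b\in\HH_0$ on the ball $\{\|b\|\leq2\rho\}$ of $E^c$ with $\|m_b-b\|\leq\rho/2$. Then $\|m_b^\perp\|\leq5\rho$ and $\|\Theta(m_b)-b\|\leq\rho$. Brouwer's theorem, applied to $b\mapsto b_0+b-\Theta(m_b)$, gives a point $b$ with $\Theta(m_b)=b_0$.

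First take $m_b=b$. The corresponding measure is $G(g_0)$ for some continuous $g_0$, and $\Theta\circ G$ is a submersion near $g_0$. By (G), with positive probability $\|G(\bg)^\perp\|\leq6\rho$ and $\Theta(G(\bg))\in B$. By \eqref{close}, the $\tP$-orbit of $G(\bg)$ then stays in the ball of radius $14\rho<\delta$. It is therefore an orbit of $\Psi$, and it converges to a point of $\mathcal A$.

For the SIVJP, partition $\M$ into finitely many small cells $\M_i$, and choose points $x_i\in\M_i$. Consider the path that starts from $X_r$ and visits the $x_i$ in order at speed $c_*$. Its total travel time $T_0$ is bounded. Let it rest at $x_i$ for a time $(\nu_*+b)(\M_i)(e^n-r-T_0)$. Let $m_b$ be its occupation measure at time $e^n$, including the initial weight. If the cells are small and $n$ is large, the map $b\mapsto m_b$ has the properties above. By controllability, with positive probability
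\[\|\zeta_n^\perp\|\leq6\rho\qquad\text{and}\qquad\|\Theta(\zeta_n)-b_0\|\leq e^{-n/2}.\]
Start $\tz$ at $n_0=n$. On this event $\mathcal N_n(B)\to1$ uniformly as $n\to\infty$, because $b_0$ is a density point. By Proposition \ref{ac} and the remark after \eqref{shadow}, with conditional probability tending to $1$, $\xi_n\in B$ and the last term of \eqref{shadow} is at most $\rho$ for all $s$. Then $\tz$ stays in the ball of radius $15\rho<\delta$. So it equals $\zeta$, and it converges to a point of $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The fixed points with $E^u\neq\{0\}$ are covered by countably many of the balls of Lemma \ref{unst}. This gives the first claim.

Let $\nu_*$ be a local minimizer of $J$, and $h_*=V_{\nu_*}$. While the potential $h_s$ of an orbit stays close to $h_*$, Lemma \ref{loj} and \eqref{grad} give
\[-\partial_s\big(\JJ(h_s)-\JJ(h_*)\big)^\theta\geq c|\partial_sh_s|_2.\]
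So its length in $L^2/\R$ is at most $C(\JJ(h_0)-\JJ(h_*))^\theta$. On the compact set $\{V_\nu:\nu\in\mathcal P(\M)\}$, the $L^2$ and uniform topologies agree. Hence an orbit that starts close enough to $\nu_*$ converges to a fixed point arbitrarily close to $\nu_*$. By Lemma \ref{loj}, this fixed point has the same free energy as $\nu_*$, so it equals $\nu_*$ if the minimizer is strict. Since $G(\bg)$ lies in any neighbourhood of $\nu_*$ with positive probability, Theorem \ref{T2} concludes.
\end{proof}

\section{The degenerate toy model}\label{S6}

\begin{proof}[Proof of Proposition \ref{toy}]
We have $\int\phi=0$, $\int\phi^2=1$ and $\int\phi^3=3/4$. Hence $J(1+a\phi)=-a^3/8+O(a^4)$, and the Lebesgue measure is not a local minimizer.

The density of $\pi(\nu)$ is proportional to $e^{a\phi}$, where $a=\nu\phi$. Along the flow,
\begin{equation}\label{ode}
\partial_sa=\frac{\int\phi\,e^{a\phi}}{\int e^{a\phi}}-a=\frac38a^2+O(a^3).
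\end{equation}
So, for some $a_1>0$, every $\nu$ with $-a_1<\nu\phi<0$ is attracted to the Lebesgue measure. The measure $G(\bg)$ lies in this open set with positive probability, and Theorem \ref{T2} gives the first claim.

At the Lebesgue measure, $Aw=-w+(w\phi)\phi$. Thus $E^u=\{0\}$, $E^c=\R\phi$, and near $0$ the flow $\psi$ is that of \eqref{ode}. On the event of convergence to this point, \eqref{shadow} shows that $\zeta_s\phi$ is exponentially close to a solution of \eqref{ode} that tends to $0$. By Proposition \ref{ac}, this solution is almost surely not the zero solution. It is therefore equivalent to $-8/(3s)$, and $s=\ln t$.
\end{proof}

\end{document}
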